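\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Mod-Poisson convergence for weighted permutations]{Mod-Poisson convergence for weighted random permutations: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask for which cycle weights $(\theta_m)$ the number of cycles of a weighted random permutation converges in the mod-Poisson sense. With no assumption on the weights, we show that up to an exponential factor the limiting function is either $\Gamma(\theta)/\Gamma(\theta w)$ with $\theta>0$ or the degenerate function $w$. In the first case necessarily $\theta_mr^m\to\theta$ for some $r>0$. We then prove that non-degenerate convergence holds on a disc $|w|<R$, $R>1$, if and only if $\theta_mr^m$ converges to some $\theta>0$ and is H\"older smooth of every order below $R\theta$. On closed discs, and in particular on the unit circle, we give an exact criterion when $\sum|\theta_mr^m-\theta|/m<\infty$, and in general a necessary and a sufficient condition which differ by at most a logarithm. The proofs combine a random colouring of the cycles with a dyadic decomposition of the generating function.
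\end{abstract}

\tableofcontents

\section{Introduction}

We study the total number of cycles of a random permutation whose law attaches a weight to each cycle length. We want to decide for which weights this number has the same fine asymptotic behaviour as under the Ewens measure. The model is the following.

\begin{definition}
Let $\Theta=(\theta_m)_{m\ge1}$ be non-negative numbers, and let $C_m(\sigma)$ count the cycles of length $m$ of $\sigma\in S_n$. We put
\[
\Pb_\Theta[\sigma]:=\frac1{h_n\,n!}\prod_{m=1}^n\theta_m^{C_m(\sigma)},\qquad K_{0n}:=\sum_{m=1}^nC_m,
\]
where $h_n$ makes $\Pb_\Theta$ a probability measure and $h_0=1$. Our only standing assumption is that the model exists, that is $h_n>0$ for all large $n$.
\end{definition}

The choice $\theta_m\equiv1$ gives the uniform measure, for which Goncharov \cite{Go} proved a central limit theorem for $K_{0n}$. The choice $\theta_m\equiv\theta$ gives the Ewens measure (see \cite{ABT}). There Stirling's formula yields, locally uniformly in $w\in\C$,
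\begin{equation}\label{ewens}
n^{\theta(1-w)}\,\E_\Theta\bigl[w^{K_{0n}}\bigr]\longrightarrow\frac{\Gamma(\theta)}{\Gamma(\theta w)}.
\end{equation}
This is the basic example of a notion due to Kowalski and Nikeghbali \cite{KN}.

\begin{definition}
We say that $K_{0n}$ converges in the mod-Poisson sense on $W\subset\C$, with real parameters $\la_n\to\infty$ and limiting function $\Psi$, if
\[
\Psi_n(w):=e^{\la_n(1-w)}\,\E_\Theta\bigl[w^{K_{0n}}\bigr]\longrightarrow\Psi(w)
\]
uniformly on compact subsets of $W$. We call the convergence degenerate if $\la_n=o(\log n)$.
\end{definition}

In \cite{KN,NZ} the set $W$ is the unit circle. By the maximum principle this is the same as the closed unit disc. In the same way, the strips in the variable $\log w$ used in \cite{FMN} correspond to open discs $|w|<R$.

General weights arise in the study of the Bose gas, see \cite{BUV,EU}. Nikeghbali and Zeindler \cite{NZ} used theorems of Hwang (see \cite{Hw}) to extend \eqref{ewens} to two classes of generating functions $g(t)=\sum\theta_mt^m/m$. The class $\mathcal F(r,\theta)$ requires that $g$ continue analytically to an indented disc of radius larger than $r$, and that $g(t)=-\theta\log(1-t/r)+K+O(t-r)$ there. The class $e\mathcal F(r,\theta,\gamma)$ requires that $\theta_mr^m=\theta+O(m^{-\gamma})$, where $0<\gamma\le1$. Later work on mod-Poisson convergence in this model \cite{NSZ,FMN,MNV} also starts from sufficient conditions.

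Weaker conclusions, such as the central limit theorem, are known for many more weights \cite{ABT,MNZ}. Manstavi\v cius \cite{Ma} and Zacharovas \cite{Za} have developed methods which avoid analytic continuation, and the hypotheses of the parallel Selberg--Delange method in number theory have been weakened in \cite{GK,BT}. We do not know of an earlier converse theorem for mod-Poisson convergence in this model.

The goal of this paper is to replace the sufficient conditions by a characterization. We first show that for \emph{arbitrary} weights, non-degenerate mod-Poisson convergence on the unit circle forces the limiting function of \eqref{ewens}, up to an exponential factor, and forces $\theta_mr^m\to\theta$ for some $r,\theta>0$. We then attach to the sequence $\theta_mr^m$ a smoothness exponent $\beta^*\in[0,\infty]$ and prove, for $1<R\le\infty$, that
\[
\text{non-degenerate convergence on }|w|<R\quad\Longleftrightarrow\quad\theta_mr^m\to\theta>0\ \text{ and }\ \beta^*\ge R\theta .
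\]
No rate is required in $\theta_mr^m\to\theta$. On the unit circle, convergence holds if $\beta^*>\theta$ and fails if $\beta^*<\theta$. We settle the critical case by an exact linear criterion when $\sum|\theta_mr^m-\theta|/m<\infty$, which covers both classes of \cite{NZ}. In particular $\theta_mr^m=\theta+o(m^{-\theta})$ is sufficient, and $\theta_mr^m=\theta+O(m^{-\theta})$ is not. So the statement of \cite[Theorem~4.4]{NZ} for the class $e\mathcal F(r,\theta,\gamma)$ needs the restriction $\gamma>\theta$.

Two points are not settled completely. In the critical case without summability, our necessary and our sufficient condition differ by up to a factor $\log n$. In the degenerate case we find the limiting function and show that there is a giant cycle, but we give no criterion on the weights.

For the converse theorem we colour the cycles at random with two colours. This leads to a functional equation close in spirit to Lukacs' characterization of the gamma law \cite{Lu}. For the smoothness criterion we use classical tools of approximation theory, namely dyadic decompositions and Marchaud's inequality (see \cite{DL}). The necessity of smoothness is a statement of Wiener--L\'evy type, and the use of convolution algebras for such questions goes back at least to \cite{CNW}.

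The sections are arranged as follows:
\begin{itemize}
\item Section~\ref{sec:prep} collects the combinatorial identities and introduces local norms on the circle.
\item Section~\ref{sec:converse} determines the possible limiting functions and proves that the weights converge.
\item Section~\ref{sec:main} proves the criteria for mod-Poisson convergence of $K_{0n}$.
\item Section~\ref{sec:ex} gives examples, several of which show that the conditions are sharp.
\end{itemize}

\section{Combinatorics and Fourier analysis}\label{sec:prep}

\subsection{Generating functions and random colourings}
We write $D=t\frac{d}{dt}$ and
\[
g(t)=\sum_{m\ge1}\frac{\theta_m}mt^m,\qquad G=e^g,\qquad A=Dg=\sum_{m\ge1}\theta_mt^m,\qquad H_n(w)=[t^n]\,G^w .
\]
The cycle index theorem (see \cite[Section 2.1]{NZ}) gives $h_n=H_n(1)$ and $\E_\Theta[w^{K_{0n}}]=H_n(w)/h_n$. The polynomial $H_n$ has non-negative coefficients and degree at most $n$. For $n\ge1$ we have $H_n(0)=0$, $H_n'(0)=\theta_n/n$ and
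\begin{equation}\label{rec}
nH_n(w)=w\,[t^n]\,AG^w .
\end{equation}
Replacing $\theta_m$ by $\theta_mr^m$ does not change $\Pb_\Theta$.

For $w>0$ we put
\[
Q_n(w)=\frac{w^2\,[t^n]A^2G^w}{n^2H_n(w)}\in[0,1],
\]
and $Q_n(w)=0$ if the denominator vanishes. Under the weights $w\theta_m$, this is the probability that two independent uniform points lie in different cycles.

\begin{lemma}\label{colour}
Let $u,v>0$ and $w=u+v$. Let $X$ have the law $\Pb[X=k]=H_k(u)H_{n-k}(v)/H_n(w)$, $0\le k\le n$, and put $x=X/n$. Then
\[
\E[x]=\frac uw,\qquad \E[x(1-x)]=\frac{uv}{w^2}\,Q_n(w),\qquad \Pb[X\le N]\le2^N\,\frac{H_n(u/2+v)}{H_n(w)} .
\]
If $u=v=\frac12$, then also $Q_n(1)=4\,\E[x^2Q_X(\frac12)]$.
\end{lemma}

\begin{proof}
For the three equalities, compare coefficients in
\[
(DG^u)G^v=\tfrac uwDG^w,\qquad (DG^u)(DG^v)=uvA^2G^w,\qquad A^2G=(A^2G^{1/2})G^{1/2}.
\]
The inequality follows from $H_k(u)\le2^kH_k(u/2)$.
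\end{proof}

One obtains $X$ as the number of red points when, under the weights $w\theta_m$, each cycle is coloured red independently with probability $u/w$.

We shall use Karamata's theorem \cite[XIII.5]{Fe}: if $b_m\ge0$ and $M(x)=\sum b_me^{-m/x}$ varies regularly at infinity with index $\alpha\geq0$, then $\sum_{m\le n}b_m\sim M(n)/\Gamma(1+\alpha)$. We also use the continuity theorem for Laplace transforms: if the transforms of measures on $\R^2$ converge to a finite limit on an open set, then the measures converge vaguely to a measure which has this limit as its transform there.

When $\theta_m\to\theta>0$ we put, for real $x\ge1$,
\begin{equation}\label{Lambda}
\Lambda_x=\theta\log x+\sum_{m\le x}\frac{\theta_m-\theta}m,\qquad L_x=e^{\Lambda_x}.
\end{equation}

\begin{lemma}\label{regvar}
Let $\theta_m\to\theta>0$. Then $L$ varies regularly with index $\theta$, and for each $\delta>0$
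\begin{equation}\label{potter}
(y/x)^{\theta-\delta}\ll L_y/L_x\ll(y/x)^{\theta+\delta}\qquad(1\le x\le y).
\end{equation}
Locally uniformly in $\Re s>0$ we have $g(e^{-s/n})=\Lambda_n-\theta\log s+o(1)$ and $A(e^{-s/n})/n\to\theta/s$.
\end{lemma}

\begin{proof}
The first assertions are clear from \eqref{Lambda}. With $\eps_m=\theta_m-\theta$, both $\sum_{m\le n}\eps_m(e^{-sm/n}-1)/m$ and $\sum_{m>n}\eps_me^{-sm/n}/m$ tend to $0$. This gives the estimate for $g$, and differentiating it gives the one for $A$.
\end{proof}

\subsection{Local norms on the circle}
Let $F(\xi)=\sum_{m\in\Z}b_me^{im\xi}$ be an absolutely convergent Fourier series. We write $\|F\|_1=\sum|b_m|$ and $\|F\|_\infty=\sup|b_m|$; both are norms of the \emph{coefficients}. Multiplication by $e^{-il\xi}-1$ acts on the coefficients as the difference operator
\[
\Delta_lb_m=b_{m+l}-b_m .
\]

\begin{definition}
For $k\in\{1,2,4,8,\dots\}$ let $I_k=\{\xi\in[-\pi,\pi]:1/k\le|\xi|\le4/k\}$. For $p\in\{1,\infty\}$ let $\|F\|_{p,k}$ be the infimum of $\|\widetilde F\|_p$ over all absolutely convergent Fourier series $\widetilde F$ which agree with $F$ on $I_k$.
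\end{definition}

Fix a smooth even function $\varphi$ which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For $x\ge1$ put $\varphi_x(\xi)=\varphi(x\xi)$ on $[-\pi,\pi]$. The Fourier coefficients of $\varphi_x$ are $x^{-1}\check\varphi(m/x)$, with $\check\varphi$ a Schwartz function. Put $\chi_1=1-\varphi_1$ and $\chi_k=\varphi_{k/2}-\varphi_k$ for $k=2,4,\dots$, so that $\chi_k$ is supported in $I_k$. For fixed $j\ge0$ and all integers $l\ge1$,
\begin{equation}\label{cut}
\|(e^{\pm il\xi}-1)^j\varphi_x\|_1\ll\min(1,l/x)^j,\qquad\|(e^{\pm il\xi}-1)^j\chi_k\|_1\ll\min(1,l/k)^j .
\end{equation}

\begin{lemma}\label{norms}
Let $k$ run over the powers of two, and let $d\ge1$ be fixed.
\begin{enumerate}
\item $\|F_1F_2\|_{p,k}\le\|F_1\|_{1,k}\|F_2\|_{p,k}$ and $\|e^F\|_{1,k}\le\exp\|F\|_{1,k}$.
\item $\|F\|_{\infty,k}\ll k^{-1}\|F\|_{1,k}$ and $\|e^{il\xi}-1\|_{1,k}\ll l/k$.
\item $\|F\|_{p,k}\ll\|(e^{-ik\xi}-1)^dF\|_p$.
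\item $\|(1-\varphi_x)F\|_\infty\ll\sum_{k<4x}\|F\|_{\infty,k}$, and $\|F\|_{\infty,k}\le\|(1-\varphi_x)F\|_\infty$ for $k\le x/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is Young's inequality. Part (2) is trivial for $k<4$; otherwise multiply by $\varphi_{k/4}$, which equals $1$ on $I_k$. For (3), take a smooth $2\pi$-periodic $\psi$ with $\psi(y)=(e^{-iy}-1)^{-d}$ for $1\le|y|\le4$, and note that $\|\psi(k\xi)\|_1=\|\psi\|_1$. For (4), let $k_0\in[2x,4x)$ be a power of two. Then $1-\varphi_x=(1-\varphi_x)\sum_{k\le k_0}\chi_k$, and $\varphi_x$ vanishes on $I_k$ when $k\le x/2$.
\end{proof}

\section{The limiting function and the limit of the weights}\label{sec:converse}

In this section nothing is assumed about $\Theta$, not even that $g$ has a positive radius of convergence.

\begin{theorem}\label{thm:rigid}
Suppose that $K_{0n}$ converges in the mod-Poisson sense on the unit circle, with parameters $\la_n$ and limiting function $\Psi$. Then $\theta=\lim\la_n/\log n$ exists and is finite, and the following holds for some $c\in\R$.
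\begin{enumerate}
\item If $\theta>0$, then $\Psi(w)=e^{c(w-1)}\Gamma(\theta)/\Gamma(\theta w)$. The radius of convergence $r$ of $g$ is positive and finite, and
\[
\theta_mr^m\to\theta,\qquad\la_n=\theta\log n+\sum_{m\le n}\frac{\theta_mr^m-\theta}m-c+o(1).
\]
\item If $\theta=0$, then $\Psi(w)=we^{c(w-1)}$, and the length of the longest cycle divided by $n$ tends to $1$ in probability.
\end{enumerate}
\end{theorem}

We prepare the proof with three lemmas. The convergence is uniform on $|w|\le1$. Hence $\Psi$ is continuous there and holomorphic inside, $\Psi\ge0$ on $[0,1]$, and $\Psi(1)=1$. The finitely many undefined $\la_n$ are given arbitrary values. With $c_n=h_ne^{-\la_n}$ we have
\begin{equation}\label{Hn}
H_n(w)=c_ne^{\la_nw}\Psi_n(w).
\end{equation}
On $[0,1]\times\R^2$, with coordinates $(x,y,y')$, consider the measures
\[
\mu_n=\sum_{\sqrt{\la_n}<k<n-\sqrt{\la_n}}\frac{c_kc_{n-k}}{c_n}\,\delta_{(k/n,\ \la_k-\la_n,\ \la_{n-k}-\la_n)} .
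\]

\begin{lemma}\label{support}
The limit $\theta$ exists and is finite, and $\Psi>0$ on $(0,1]$. The $(y,y')$-marginals of $\mu_n$ converge vaguely to a measure $\mu$. It is carried by the curve $e^{y/\theta}+e^{y'/\theta}=1$ if $\theta>0$, and by the set $\max(y,y')=0$ if $\theta=0$. The function $B(u,v)=\int e^{uy+vy'}d\mu$ is finite for $u,v>0$, and
\begin{equation}\label{funceq}
\Psi(u+v)=B(u,v)\Psi(u)\Psi(v)\qquad(u,v>0,\ u+v\le1).
\end{equation}
\end{lemma}

\begin{proof}
Take $u,v>0$ with $u+v\le1$ and $\Psi(u)\Psi(v)\Psi(u+v)\ne0$. Such pairs contain a dense open subset of the triangle. By Lemma~\ref{colour} and \eqref{Hn},
\[
\Pb[X\le\sqrt{\la_n}]\ll2^{\sqrt{\la_n}}e^{-u\la_n/2}\to0,
\]
and the same holds for $n-X$. By \eqref{Hn} again, the law of $(X/n,\la_X-\la_n,\la_{n-X}-\la_n)$ is therefore within $o(1)$, in total variation, of
\begin{equation}\label{tilt}
\frac{\Psi(u)\Psi(v)}{\Psi(u+v)}\,e^{uy+vy'}\mu_n .
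\end{equation}
In particular the mass of \eqref{tilt} tends to $1$. The continuity theorem gives a vague limit $\mu\ne0$, which satisfies \eqref{funceq} on the dense open set.

Let $(y,y')$ lie in the support of $\mu$, and let $\delta>0$. Then for \emph{every} large $n$ there is $1\le k<n$ with
\[
|\la_k-\la_n-y|<\delta,\qquad|\la_{n-k}-\la_n-y'|<\delta .
\]
Since $\la_n\to\infty$, infinitely many $\la_n$ exceed all their predecessors. Hence $y,y'\le0$.

Suppose that $\tau>0$ and $e^{y/\tau}+e^{y'/\tau}>1$. For small $\delta$ we get $e^{\la_n/\tau}\le e^{\la_k/\tau}+e^{\la_{n-k}/\tau}$, so $e^{\la_n/\tau}\ll n$ by induction. If $e^{y/\tau}+e^{y'/\tau}<1$, we get $e^{\la_n/\tau}\gg n$ in the same way. Thus a support point with $y,y'<0$ forces $\la_n/\log n$ to converge to the root $\tau$ of $e^{y/\tau}+e^{y'/\tau}=1$, and a support point with $\max(y,y')=0$ forces it to converge to $0$. This proves the claims about $\theta$ and the support.

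As $y,y'\le0$ on the support, $B$ is finite and real analytic for all $u,v>0$, and \eqref{funceq} follows by continuity. Taking $v=1-u$ shows that $\Psi$ has no zero in $(0,1]$.
\end{proof}

Every subsequence of $(\mu_n)$ has a further subsequence converging vaguely to a measure $\widetilde\mu$ with marginal $\mu$. We call $\widetilde\mu$ a limit point. Along this subsequence \eqref{tilt} converges weakly for all $u,v>0$ with $u+v\le1$, because the masses converge to the mass of the limit. Lemma~\ref{colour} and analytic continuation give
\begin{equation}\label{mean}
\int x\,e^{uy+vy'}\,d\widetilde\mu=\frac u{u+v}\,B(u,v)\qquad(u,v>0).
\end{equation}

\begin{lemma}\label{shape}
If $\theta=0$, then part (2) of Theorem~\ref{thm:rigid} holds. If $\theta>0$, then $\Psi$ has the form stated in part (1). Moreover the image of $\mu$ under $z=e^{y/\theta}$ is $e^c\,dz/(\Gamma(\theta)z(1-z))$, and under each limit point the conditional mean of $x$ given $z$ is $z$.
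\end{lemma}

\begin{proof}
Let $\theta=0$. By symmetry $B(u,v)=b_0+b(u)+b(v)$, where $b_0$ is the mass at the origin and $b(u)=\int_{y<0}e^{uy}d\mu$ tends to $0$ as $u\to\infty$. Split the left side of \eqref{mean} in the same way as $\tilde b_0+\tilde b_1(u)+\tilde b_2(v)$. Letting $v\to\infty$ gives $\tilde b_0=\tilde b_1=0$. Letting $u\to\infty$ gives $b_0+b(v)=\tilde b_2(v)\le b(v)$, so $b_0=0$ and $\tilde b_2=b$.

Now \eqref{mean} says that $ub(u)=vb(v)$. Thus $B(u,v)=\kappa(u+v)/(uv)$ for some $\kappa>0$, and \eqref{funceq} shows that $\kappa\Psi(u)/u$ is an exponential. So $\Psi(w)=we^{c(w-1)}$. The identities $\tilde b_1=0$ and $\tilde b_2=b$ also show that $x\in\{0,1\}$ almost everywhere. Hence $Q_n(1)\to0$ by Lemma~\ref{colour}. The expected length of the longest cycle is at least $n(1-Q_n(1))$, which proves (2).

Let $\theta>0$. The relation $\Psi(2u)=B(u,u)\Psi(u)^2$ continues $\Psi$ to a positive real analytic function on $(0,\infty)$, and \eqref{funceq} remains valid there. With $\rho(u)=\Psi(u)/\Psi(u+1/\theta)$ we have
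\[
B(u+1/\theta,v)=B(u,v)\,\rho(u)/\rho(u+v).
\]
The equation of the support gives $B(u+1/\theta,v)+B(u,v+1/\theta)=B(u,v)$. Hence $\rho$ is additive, so linear, and
\begin{equation}\label{shift}
B(u+1/\theta,v)=\frac u{u+v}\,B(u,v).
\end{equation}
Iterating, we see that under $z^{\theta u}(1-z)^{\theta v}d\mu/B(u,v)$ the variable $z$ has the moments of the law $\mathrm{Beta}(\theta u,\theta v)$. So the image of $\mu$ is $\kappa\,dz/(z(1-z))$ for some $\kappa>0$, and $B(u,v)=\kappa\Gamma(\theta u)\Gamma(\theta v)/\Gamma(\theta u+\theta v)$. By \eqref{funceq}, $\kappa\Gamma(\theta u)\Psi(u)=e^{cu}$ for some $c$, and $\Psi(1)=1$ gives $\kappa=e^c/\Gamma(\theta)$. Finally \eqref{mean} and \eqref{shift} give $\int(x-z)z^{\theta u}(1-z)^{\theta v}d\widetilde\mu=0$ for all $u,v>0$, which is the last assertion.
\end{proof}

From now on $\theta>0$. Replacing $\la_n$ by $\la_n+c$, we assume that $c=0$.

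\begin{lemma}\label{conc}
We have $Q_n(1)\to\theta/(1+\theta)$, and $x=z$ almost everywhere under each limit point.
\end{lemma}

\begin{proof}
For a limit point, write the conditional mean of $x(1-x)$ given $z$ as $s(z)z(1-z)$. By Jensen's inequality $0\le s\le1$, and $s=1$ almost everywhere only if $x=z$ almost everywhere. By Lemma~\ref{colour}, along the corresponding subsequence and for $w=u+v\le1$,
\[
Q_n(w)\longrightarrow\frac{\theta w}{1+\theta w}\int s\;d\,\mathrm{Beta}(\theta u+1,\theta v+1).
\]
For $w=1$ the integral is thus independent of $u\in(0,1)$. By uniqueness of Laplace transforms in the variable $\log\frac z{1-z}$, the function $s$ is constant almost everywhere. Put $s_n=(1+1/\theta)Q_n(1)$. It follows that, along the full sequence,
\[
\limsup s_n\le1,\qquad Q_n(\tfrac12)=\frac{\theta}{2+\theta}\,s_n+o(1).
\]
It remains to prove that $s_*:=\liminf s_n$ equals $1$.

Take $u=v=\frac12$ and put $a=\theta/(2+2\theta)$. Since $X\to\infty$ in probability, Lemma~\ref{colour} gives
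\[
2\,\E[x^2]=1-as_n,\qquad2\,\E[x^2s_X]=(1-a)s_n+o(1).
\]
Let $\Pb^*$ have density $x^2/\E[x^2]$ with respect to $\Pb$. Then $\Pb^*\le4\Pb$, and
\begin{equation}\label{star}
\E^*[s_X]=\frac{(1-a)s_n}{1-as_n}+o(1),\qquad\E^*[1-x]\le4\,\E[x(1-x)]\le s_n .
\end{equation}
The first relation gives $s_*\le(1-a)s_*/(1-as_*)$, so $s_*\in\{0,1\}$.

Suppose that $s_*=0$. The variable $\la_X-\la_n$ converges in law to $\theta\log z<0$. So there is $\delta>0$ with $\Pb^*[\la_X>\la_n-\delta]<a/4$ for all large $n$. Let $0<\eta<a/4$. If $n$ is large and $s_n\le\eta^2$, then \eqref{star} and Markov's inequality give
\[
\Pb^*[s_X>\eta^2]\le1-a/2,\qquad\Pb^*[x<1-\eta]\le\eta<a/4 .
\]
Hence there is $k$ with $(1-\eta)n\le k<n$, $s_k\le\eta^2$ and $\la_k\le\la_n-\delta$. We repeat this step until the index falls below a fixed bound. This shows that $\la_n\ge\delta\log n/|\log(1-\eta)|-O_\eta(1)$ for infinitely many $n$. For small $\eta$ this contradicts $\la_n\sim\theta\log n$.
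\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Only the statements about the weights and about $\la_n$ remain. Put $p_n=\theta_n/\theta$. Differentiating \eqref{Hn} at $w=0$ gives $p_n\sim\Gamma(\theta)nc_n$, so $p_n>0$ for large $n$. By Lemmas~\ref{shape} and~\ref{conc}, $\mu_n$ converges vaguely to the image of $dx/(\Gamma(\theta)x(1-x))$ under $x\mapsto(x,\theta\log x,\theta\log(1-x))$. Let $\mathcal G_n$ be the set of $0<k<n$ with
\[
|\la_k-\la_n-\theta\log(k/n)|\le\delta_n,\qquad|\la_{n-k}-\la_n-\theta\log(1-k/n)|\le\delta_n .
\]
This set is invariant under $k\mapsto n-k$. If $\delta_n\to0$ slowly enough, then for all fixed $0<x_1<x_2<1$
\begin{equation}\label{conv}
\frac1n\sum_{k\in\mathcal G_n,\ x_1n\le k\le x_2n}p_kp_{n-k}\sim(x_2-x_1)\,p_n .
\end{equation}
Below, $\av{\cdot}$, $\max_k$ and $\min_k$ denote the average, maximum and minimum over $n/3\le k\le2n/3$.

\emph{Step 1: the radius of convergence.} By \eqref{conv}, $2p_n\le\max_k(2p_k)(2p_{n-k})$ for large $n$. Induction gives $2p_n\le C^n$ for some $C$, so $r>0$. If $r<\infty$, we rescale so that $r=1$. Then $p_n\not\to0$. Indeed, otherwise we would have $2p_n\le C^n$ with some $C<1$ on a distant interval $[N,3N]$, and by induction for all $n\ge N$, contradicting $r=1$. So $A(t)\to\infty$ as $t\uparrow r$.

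Since $n^2h_n=[t^n](DA+A^2)G$, Lemma~\ref{conc} says that $[t^n]A^2G\sim\theta\,[t^n]\,G\cdot DA$. Both series have non-negative coefficients and tend to infinity as $t\uparrow r$, faster than any polynomial if $r=\infty$. Therefore $A^2\sim\theta DA$, that is $D(1/A)\to-1/\theta$. As $1/A>0$, this excludes $r=\infty$. With $r=1$ we obtain $A(t)\sim\theta/(1-t)$.

\emph{Step 2: averages.} It follows that $M_x=G(e^{-1/x})$ varies regularly with index $\theta$. Put $\zeta_n=\la_n-\log M_n$ and $q_n=p_ne^{\zeta_n}$. By \eqref{Hn}, for $0<w\le1$,
\begin{equation}\label{Hq}
H_n(w)\sim p_ne^{w\zeta_n}\,\frac{M_n^w}{n\Gamma(\theta w)} .
\end{equation}
Karamata's theorem, applied to $A$, $G^{1/2}$ and $G$, now shows that $\av{p_k}$, $\av{\sqrt{p_kq_k}}$ and $\av{q_k}$ all tend to $1$. Thus $\av{(\sqrt{p_k}-\sqrt{q_k})^2}\to0$, and by the Cauchy--Schwarz inequality
\begin{equation}\label{pq}
\av{|p_k-q_k|}\to0 .
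\end{equation}

By \eqref{rec}, the numbers $\pi_k=\theta_{n-k}h_k/(nh_n)$, $0\le k<n$, add up to $1$. Uniformly for $x=k/n$ in compact subsets of $(0,1)$, \eqref{Hq} gives
\[
\pi_k\sim\theta x^{\theta-1}\,\frac{p_{n-k}q_k}{nq_n}.
\]
If moreover $k\in\mathcal G_n$, then $\zeta_k-\zeta_n\to0$, and so $q_k/q_n\sim p_k/p_n$. Since $\int_0^1\theta x^{\theta-1}dx=1$, \eqref{conv} shows that $\sum_{k\in\mathcal G_n}\pi_k\to1$. Consequently $\av{p_{n-k}q_k\mathbf 1_{k\notin\mathcal G_n}}=o(q_n)$.

Along any subsequence on which $q_n\ll\min_kq_k$, this gives $\av{p_k\mathbf 1_{k\notin\mathcal G_n}}\to0$. By \eqref{pq}, both $\av{p_k\mathbf 1_{\mathcal G_n}}$ and $\av{q_k\mathbf 1_{\mathcal G_n}}$ then tend to $1$. Their ratio is asymptotic to $e^{-\zeta_n}$. So along such a subsequence
\begin{equation}\label{claim}
\av{p_k\mathbf 1_{\mathcal G_n}}\to1\qquad\text{and}\qquad\zeta_n\to0 .
\end{equation}

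\emph{Step 3: pointwise convergence.} Let $q_*=\liminf q_n$, so that $q_*\le1$. There is a subsequence on which $q_n\to q_*$ and $\min_kq_k\ge(1-o(1))q_n$; if $q_*=0$, take record lows. Along it \eqref{claim} holds. Hence $p_n\to q_*$, and there are numbers $p_n'\sim p_n$ with $p_k\ge p_n'$ for all $k\in\mathcal G_n\cap[n/3,2n/3]$. Averaging $(p_k-p_n')(p_{n-k}-p_n')\ge0$ over this set and using \eqref{conv}, we get
\[
(1+o(1))\,p_n\ge(2-o(1))\,p_n-(1+o(1))\,p_n^2 .
\]
Dividing by $p_n$ shows that $q_*=1$.

Together with $\av{q_k}\to1$ and \eqref{pq}, this yields $\av{|p_k-1|}\to0$. Then \eqref{conv} gives
\[
p_n\le(1+o(1))\av{p_kp_{n-k}}\le1+o(1)+o(1)\max\nolimits_kp_k .
\]
So $(p_n)$ is bounded and $\limsup p_n\le1$. Hence $nh_n\ll\sum_{k<n}h_k\ll M_n$, so $(q_n)$ is bounded too, and \eqref{claim} holds along the full sequence. Thus $p_n\sim q_n$, and therefore $p_n\to1$. Finally $\la_n=\log M_n+o(1)=\Lambda_n+o(1)$ by Lemma~\ref{regvar}.
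\end{proof}

\section{The total number of cycles}\label{sec:main}

\subsection{The criteria}
By Theorem~\ref{thm:rigid}, only weights for which $\theta_mr^m$ converges have to be considered. We measure their regularity by higher differences.

\begin{definition}
The smoothness exponent $\beta^*\in[0,\infty]$ of a bounded sequence $(b_m)$ is the supremum of all $\beta\ge0$ such that, for some integer $d>\beta$,
\[
|\Delta_l^db_m|\ll(l/m)^\beta\qquad(1\le l\le m).
\]
\end{definition}

\begin{theorem}\label{thm:open}
Let $\Theta$ be arbitrary and let $1<R\le\infty$. The following are equivalent.
\begin{enumerate}
\item $K_{0n}$ converges in the mod-Poisson sense on $|w|<R$, and the convergence is not degenerate.
\item There are $r,\theta>0$ such that $\theta_mr^m\to\theta$ and $(\theta_mr^m)$ has smoothness exponent $\beta^*\ge R\theta$.
\end{enumerate}
In this case the convergence holds on the whole half-plane $\Re w>-R$, with parameters $\theta\log n+\sum_{m\le n}(\theta_mr^m-\theta)/m$ and limiting function $\Gamma(\theta)/\Gamma(\theta w)$.
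\end{theorem}

We deduce this from a finer statement about closed discs, in which $R=1$ is the case of the unit circle. We normalize $r=1$, use the notation \eqref{Lambda}, and put
\[
\omega_d(l,n)=\sup_{m\ge n}|\Delta_l^d\theta_m| .
\]

\begin{theorem}\label{thm:closed}
Let $\theta_m\to\theta>0$ and $1\le R<\infty$. Let $d>R\theta$ be an integer, and put $\Omega(l,n)=(L_n/L_l)^R\,\omega_d(l,n)$.
\begin{enumerate}
\item If $K_{0n}$ converges in the mod-Poisson sense on $|w|\le R$, then $\max_{l\le n}\Omega(l,n)\to0$.
\item If $\sum_{2^j\le n}\Omega(2^j,n)\to0$, then $K_{0n}$ converges in the mod-Poisson sense on $\Re w\ge-R$, with parameters $\Lambda_n$ and limiting function $\Gamma(\theta)/\Gamma(\theta w)$.
\item Suppose that $\sum|\theta_m-\theta|/m<\infty$. Then $K_{0n}$ converges in the mod-Poisson sense on $|w|\le R$ if and only if, uniformly on $|w|=R$,
\begin{equation}\label{linear}
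\sum_{j=0}^{n-1}\binom{j+\theta w-1}j(\theta_{n-j}-\theta)=o\bigl(n^{\theta\Re w}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Assume (1). By Theorem~\ref{thm:rigid} we may suppose that $\theta_m\to\theta>0$. Theorem~\ref{thm:closed}(1) and \eqref{potter} give $\beta^*\ge R'\theta$ for every $1\le R'<R$, which is (2).

Assume (2), with $r=1$, and let $1\le R'<R$. Choose $d>\beta>R'\theta$ with $\omega_d(l,n)\ll(l/n)^\beta$. For the radius $R'$, \eqref{potter} gives $\Omega(l,n)\ll(l/n)^\eps$ with some $\eps>0$. Moreover $\max_{\eta n\le l\le n}\Omega(l,n)\to0$ for each $\eta>0$, because $\theta_m$ converges. So Theorem~\ref{thm:closed}(2) applies.
\end{proof}

The rest of this section proves Theorem~\ref{thm:closed}. We assume throughout that $\theta_m\to\theta>0$. \emph{The letter $k$ now always denotes a power of two with $k\le n$.} A power series $F$ is identified with the function $\xi\mapsto F(e^{-1/n+i\xi})$. Its norms therefore depend on $n$, which may be any real number $\ge1$ in the norm estimates. The variable $w$ ranges over a compact set $W$, and implied constants do not depend on $n$, $k$, $l$ or $w$.

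\subsection{Reduction to high frequencies}
To treat the three parts together we let $V=e^f$, where either
\begin{itemize}
\item $f=g$, or
\item $\sum|\theta_m-\theta|/m<\infty$ and $f=K-\theta\log(1-t)$, with $K=\sum(\theta_m-\theta)/m$.
\end{itemize}
In both cases $\|f-g\|_1\ll1$, and $f$ satisfies the same estimate as $g$ in Lemma~\ref{regvar}. We consider the statement
\[
\mathrm C(V,W):\qquad L_n^{-w}\,[t^n]\,V^wA\longrightarrow\frac\theta{\Gamma(1+\theta w)}\quad\text{uniformly for }w\in W .
\]
By \eqref{rec}, $\mathrm C(G,W)$ gives $nH_n(w)L_n^{-w}\to1/\Gamma(\theta w)$. For the second choice of $f$ we have $L_n\sim e^Kn^\theta$, and the part $\theta t/(1-t)$ of $A$ already produces the limit. By the maximum principle, $\mathrm C(V,\{|w|\le R\})$ is then the same as \eqref{linear}.

\begin{lemma}\label{tauber}
Let $J\ge0$ be an integer with $J+\theta\Re w\ge1$ on $W$. Then $\mathrm C(V,W)$ holds if and only if
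\begin{equation}\label{HF}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_{w\in W}\ \frac{\|(1-\varphi_{\eta n})\,D^J(V^wA)\|_\infty}{n^J|L_n^w|}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Write $F=V^wA=\sum F_mt^m$. Put $\Phi(x)=\theta x^{J+\theta w}e^{-x}/\Gamma(1+\theta w)$ for $x>0$, and $\Phi(x)=0$ for $x\le0$. By Lemma~\ref{regvar}, $F(e^{-s/n})/(nL_n^w)\to\theta s^{-1-\theta w}$. Differentiating $J$ times and taking $s=1-iy$ gives, locally uniformly in $y$,
\[
\frac{(D^JF)(e^{-(1-iy)/n})}{n^{J+1}L_n^w}\longrightarrow\widehat\Phi(y)=\int\Phi(x)e^{ixy}dx\ll\frac1{1+y^2}.
\]
Hence the $n$-th Fourier coefficient of $\varphi_{\eta n}D^JF$, divided by $n^JL_n^w$, tends to
\[
\frac1{2\pi}\int\varphi(\eta y)\widehat\Phi(y)e^{-iy}dy=\Phi(1)+O(\eta).
\]
The $n$-th Fourier coefficient of $D^JF$ is $n^Je^{-1}F_n$. So \eqref{HF} implies $\mathrm C(V,W)$.

Conversely, $\mathrm C(V,W)$ and \eqref{potter} show that the $m$-th Fourier coefficient of $D^JF/(n^JL_n^w)$ is $\Phi(m/n)+o(1)$, uniformly in $m\in\Z$ and $w\in W$. The coefficients of $\varphi_{\eta n}$ have sum $1$, bounded $\ell^1$ norm and first absolute moment $O(\eta n)$. As $\Phi$ is uniformly Lipschitz, the $\limsup$ in \eqref{HF} is $O(\eta)$.
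\end{proof}

Put $\widetilde A=Df$, so that $\widetilde A=A$ or $\widetilde A=\theta t/(1-t)$. We have
\begin{equation}\label{TJ}
D^J(V^wA)=V^wT_J,\qquad T_J:=(D+w\widetilde A)^JA .
\end{equation}
The difference $T_J-D^JA$ is a linear combination, with bounded coefficients, of products
\begin{equation}\label{prod}
D^{j_1}A_1\cdots D^{j_s}A_s,\qquad s\ge2,\quad A_i\in\{A,\widetilde A\},\quad\sum_i(j_i+1)=J+1 .
\end{equation}
Since the weights are bounded,
\begin{equation}\label{triv}
\|D^jA_i\|_1\ll n^{j+1},\qquad\|D^jA_i\|_\infty\ll n^j,\qquad\|T_J\|_\infty\ll n^J .
\end{equation}
We shall need two improvements of these bounds, which may or may not hold for given weights:
\begin{align*}
(\mathrm B)\colon&\quad\|D^jA\|_{1,k}\ll_jn^{j+1}(k/n)^c\quad\text{for some $c>0$ and all $j\ge0$},\\
(\mathrm S_\beta)\colon&\quad\|D^jA\|_{\infty,k}\ll_jn^j(k/n)^\beta\quad\text{for all sufficiently large $j$}.
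\end{align*}

\begin{lemma}\label{multiplier}
For each $\delta>0$ we have $\|V^w\|_{1,k}\ll|L_k^w|\,(n/k)^\delta$. If $(\mathrm B)$ holds, this is true with $\delta=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{norms}(1) it is enough to estimate $\|g-\Lambda_k\|_{1,k}$. On the circle of radius $e^{-1/k}$, Lemma~\ref{norms}(2) gives
\[
\|g-g(e^{-1/k})\|_{1,k}\ll\sum_m\frac{\theta_m}me^{-m/k}\,\frac mk\ll1,
\]
and $g(e^{-1/k})=\Lambda_k+O(1)$. To pass to the radius $e^{-1/n}$ we use
\[
g(e^{-1/n}t)-g(e^{-1/k}t)=\int_k^nA(e^{-1/x}t)\,\frac{dx}{x^2}.
\]
On the circle of radius $e^{-1/x}$, Lemma~\ref{norms}(3) with $d=1$ gives
\[
\|A\|_{1,k}\ll k+\sum_m|\theta_m-\theta|e^{-m/x}.
\]
For each $\eps>0$ this is at most $C_\eps k+\eps x$. Hence $\|g-\Lambda_k\|_{1,k}\le C_\eps'+\eps\log(n/k)$. Under $(\mathrm B)$ the integral is instead $\ll\int_k^n(k/x)^c\,dx/x\ll1$.
\end{proof}

This is already enough for the right half-plane, and for a large deviation estimate.

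\begin{corollary}\label{half}
If $\theta_m\to\theta>0$, then $nh_n\sim L_n/\Gamma(\theta)$, and $K_{0n}$ converges in the mod-Poisson sense on $\Re w>0$ with parameters $\Lambda_n$ and limiting function $\Gamma(\theta)/\Gamma(\theta w)$. Uniformly for $x=j/\Lambda_n$ in compact subsets of $(0,\infty)$,
\[
\Pb_\Theta[K_{0n}=j]=e^{-\Lambda_n}\frac{\Lambda_n^j}{j!}\left(\frac{\Gamma(\theta)}{\Gamma(\theta x)}+o(1)\right).
\]
\end{corollary}

\begin{proof}
By \eqref{TJ}, \eqref{triv} and Lemma~\ref{multiplier},
\[
\|D^J(G^wA)\|_{\infty,k}\ll n^J|L_k^w|(n/k)^\delta .
\]
If $W\subset\{\Re w>0\}$, we sum over $k<4\eta n$ and obtain \eqref{HF} from Lemma~\ref{norms}(4) and \eqref{potter}. This proves the first two claims. For arbitrary compact $W$, the same sum with $\eta=1/4$ and the first part of the proof of Lemma~\ref{tauber} give $nH_n(w)\ll n^{\theta\max(\Re w,0)+\delta}$ for each $\delta>0$.

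Now apply Cauchy's formula to $\E_\Theta[w^{K_{0n}}]$ on the circle $w=xe^{is}$. The arcs $|s|>\pi/3$ contribute $O(x^{-j}n^{\theta(x/2-1)+\delta})$. On the remaining arc, Laplace's method gives
\[
x^{-j}e^{\Lambda_n(x-1)}(2\pi j)^{-1/2}\bigl(\Gamma(\theta)/\Gamma(\theta x)+o(1)\bigr).
\]
Stirling's formula completes the proof.
\end{proof}

\subsection{Smoothness of the weights}
The next lemma translates between differences of the weights and local norms. We write
\[
\sigma_{j,k}=n^{-j}\|D^jA\|_{\infty,k}.
\]

\begin{lemma}\label{diff}
Let $d\ge1$ be an integer.
\begin{enumerate}
\item Let $0<\beta<d$, and suppose that $\omega_d(l,m)\ll(l/m)^\beta$ for all $m\ge1$ and all powers of two $l$. Then $(\mathrm B)$ and $(\mathrm S_\beta)$ hold, and for $j\ge d$
\begin{equation}\label{sig}
\sigma_{j,k}\ll(k/n)^{\beta+1-\beta/d}+\sup_{m>k}\,\min(1,m/n)^j\,|\Delta_k^d\theta_m| .
\end{equation}
\item For each $j\ge0$ and all integers $1\le l\le n$,
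\[
|\Delta_l^d\theta_n|\ll(l/n)^d+\sum_{k\le n}\min(1,l/k)^d\,\sigma_{j,k}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U(x)=x^je^{-x}$. The Fourier coefficients of $n^{-j}D^jA$ are $b_m=\theta_mU(m/n)$ for $m\ge1$, and $b_m=0$ otherwise.

(1) We begin with Marchaud's argument. The operator $\Delta_{2l}^i-2^i\Delta_l^i$ equals $\Delta_l^{i+1}$ times a fixed polynomial in the shift by $l$. So $\omega_i(l,m)\le2^{-i}\omega_i(2l,m)+C\omega_{i+1}(l,m)$, and for $i\ge1$
\[
\omega_i(l,m)\ll\sum_{s\ge0}2^{-is}\omega_{i+1}(2^sl,m).
\]
The weights are bounded and $\beta i/d<i$. Downward induction therefore gives $\omega_i(l,m)\ll(l/m)^{\beta i/d}$ for $0\le i\le d$.

With $c=\beta/d<1$ we obtain
\[
\sum_m|\Delta_kb_m|\ll k+\sum_{m\ge1}(k/m)^c\,U\bigl((m+k)/n\bigr)\ll n(k/n)^c .
\]
By Lemma~\ref{norms}(3) this proves $(\mathrm B)$.

Let $j\ge d$. For $m\le k$ we have $|\Delta_k^db_m|\ll(k/n)^d$. For $m>k$ we use Leibniz' rule for differences. The term with $d$ differences on $\theta$ is bounded by the supremum in \eqref{sig}. Since $|U^{(d-i)}(x)|\ll x^{\beta i/d}$, the term with $i<d$ differences on $\theta$ is
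\[
\ll(k/m)^{\beta i/d}\,(k/n)^{d-i}\,(m/n)^{\beta i/d}\le(k/n)^{\beta+1-\beta/d}.
\]
Lemma~\ref{norms}(3) gives \eqref{sig}, and $(\mathrm S_\beta)$ follows from it.

(2) Let $k_0$ be the largest power of two not exceeding $n$. From $1=\varphi_{k_0}+\sum_{k\le k_0}\chi_k$ and \eqref{cut} we get, for $0\le i\le d$,
\[
\sup_m|\Delta_l^ib_m|\ll(l/n)^i+\sum_{k\le n}\min(1,l/k)^i\,\sigma_{j,k}.
\]
Apply Leibniz' rule to $\theta_m=b_m/U(m/n)$ at $m=n$. The function $1/U$ is smooth on $[1,d+1]$, so the term with $i$ differences on $b$ acquires a factor $O((l/n)^{d-i})$. As $l/n\le\min(1,l/k)$, the claim follows.
\end{proof}

Applied to constant weights, part (1) shows that $\theta t/(1-t)$ satisfies $(\mathrm B)$ and every $(\mathrm S_\beta)$. So these properties pass from $A$ to $\widetilde A$, and we may use one constant $c$ for both. We now show that the nonlinear terms in $T_J$ are smoother than $A$ itself.

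\begin{lemma}\label{lin}
If $(\mathrm B)$ and $(\mathrm S_\beta)$ hold, then $\|T_J-D^JA\|_{\infty,k}\ll n^J(k/n)^{\beta+c}$ for all large $J$.
\end{lemma}

\begin{proof}
Let the bound in $(\mathrm S_\beta)$ hold for $A$ and $\widetilde A$ when $j\ge j_0\geq1$, and consider a product \eqref{prod}. If some $j_i\ge j_0$, apply $(\mathrm S_\beta)$ to this factor and $(\mathrm B)$ to the others. Otherwise $s\ge(J+1)/j_0$. Then $(\mathrm B)$ and Lemma~\ref{norms}(2) bound the product by $k^{-1}n^{J+1}(k/n)^{cs}=n^J(k/n)^{cs-1}$, which is enough for large $J$.
\end{proof}

\begin{lemma}\label{nec}
If $\mathrm C(V,\{|w|\le R\})$ holds, then so do $(\mathrm B)$ and $(\mathrm S_\beta)$ for all $\beta<R\theta$. Moreover $\max_{l\le n}\Omega(l,n)\to0$.
\end{lemma}

\begin{proof}
Take $0<u\le R$ with $u\theta<1$, and put $F=V^{-u}A$. The coefficients of $F$ are $O(L_m^{-u})$, so $\|D^jF\|_1\ll n^{j+1}L_n^{-u}$ for all $j\ge0$. We have $D^jA=V^u(D+u\widetilde A)^jF$. By \eqref{triv} and Lemma~\ref{multiplier},
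\[
\|D^jA\|_{1,k}\ll n^{j+1}(L_k/L_n)^u(n/k)^\delta .
\]
This is $(\mathrm B)$. From now on Lemma~\ref{multiplier} is available with $\delta=0$.

Next take $w=-R$ and $F=V^{-R}A$, so that $T_J=V^RD^JF$. If $(\mathrm S_\beta)$ holds, Lemma~\ref{lin} gives for all large $J$
\begin{equation}\label{boot}
\sigma_{J,k}\ll L_k^R\,n^{-J}\|D^JF\|_{\infty,k}+(k/n)^{\beta+c}.
\end{equation}
The hypothesis gives $\|D^JF\|_\infty\ll n^JL_n^{-R}$. So $(\mathrm S_\beta)$ implies $(\mathrm S_{\beta'})$ for every $\beta'<\min(\beta+c,R\theta)$. Starting from $(\mathrm S_0)$, which holds by \eqref{triv}, we reach every $\beta<R\theta$ in finitely many steps.

Finally choose $\beta<R\theta<\beta+c$ in \eqref{boot}, and let $\eps>0$. By Lemmas~\ref{tauber} and~\ref{norms}(4) there is $\eta>0$ such that $\sigma_{J,k}\le\eps(L_k/L_n)^R$ for $k\le\eta n$ and all large $n$. For the other $k$ we use $\sigma_{J,k}\ll1$. As $d>R\theta$, Lemma~\ref{diff}(2) and \eqref{potter} give
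\[
|\Delta_l^d\theta_n|\ll\eps\,(L_l/L_n)^R+C_\eps(l/n)^d .
\]
For $l\le\eta'n$, with $\eta'$ small enough, the second term is smaller than the first. For $l>\eta'n$ we use that $\Delta_l^d\theta_n\to0$ uniformly in $l$. Thus $\max_{l\le n}(L_n/L_l)^R|\Delta_l^d\theta_n|\to0$. Since $L_n\ll L_m$ for $m\ge n$, this is the last claim.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:closed}}
Suppose that $K_{0n}$ converges in the mod-Poisson sense on $|w|\le R$. Comparing with Corollary~\ref{half} at a point $w\in(0,1)$ where $\Psi(w)\ne0$, we see that $\la_n-\Lambda_n$ converges. So we may take $\la_n=\Lambda_n$, and then $\Psi(w)=\Gamma(\theta)/\Gamma(\theta w)$ by analytic continuation. By \eqref{rec} and the maximum principle, mod-Poisson convergence on $|w|\le R$ is therefore equivalent to $\mathrm C(G,\{|w|\le R\})$. Part (1) now follows from Lemma~\ref{nec}.

For the other two parts, suppose that $(\mathrm B)$ holds, that $(\mathrm S_\beta)$ holds for all $\beta<R\theta$, and that $W\subset\{\Re w\ge-R\}$. Then $|L_k^w/L_n^w|\ll(L_n/L_k)^R$. Choose $\beta<R\theta<\beta+c$ and $J$ large. Lemmas~\ref{norms}(4), \ref{multiplier} and~\ref{lin} give, for $\eta\le1/4$ and some $\eps>0$,
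\[
\frac{\|(1-\varphi_{\eta n})V^w(T_J-D^JA)\|_\infty}{n^J|L_n^w|}\ll\sum_{k<4\eta n}(L_n/L_k)^R(k/n)^{\beta+c}\ll\eta^\eps .
\]
By Lemma~\ref{tauber}, the statement $\mathrm C(V,W)$ is then equivalent to
\begin{equation}\label{HF2}
\lim_{\eta\to0}\ \limsup_{n\to\infty}\ \sup_{w\in W}\ \frac{\|(1-\varphi_{\eta n})\,V^wD^JA\|_\infty}{n^J|L_n^w|}=0 .
\end{equation}

Under the hypothesis of (2), Lemma~\ref{diff}(1) applies for every $0<\beta<R\theta$. So the reduction to \eqref{HF2} is valid, with $V=G$. Take $\beta$ so close to $R\theta$ that $\beta+1-\beta/d>R\theta$. The supremum in \eqref{sig} is $\ll\sum_N(N/n)^J\omega_d(k,N)$, where $N$ runs over the powers of two in $[k,n]$. Hence, for some $\eps>0$, the quotient in \eqref{HF2} is
\[
\ll\sum_{k<4\eta n}(L_n/L_k)^R\sigma_{J,k}\ll\eta^\eps+\sum_{N\le n}(N/n)^J(L_n/L_N)^R\sum_{k\le N}\Omega(k,N).
\]
The inner sum tends to $0$ as $N\to\infty$. Its weight is $\ll N/n$ if $J$ is large. So the last term tends to $0$, which proves \eqref{HF2} and part (2).

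For (3), let $W=\{|w|\le R\}$. We must show that $\mathrm C(V,W)$ has the same truth value for the two choices of $V$. By Lemma~\ref{nec}, either of the two statements implies $(\mathrm B)$ and $(\mathrm S_\beta)$ for all $\beta<R\theta$. Each is then equivalent to the corresponding version of \eqref{HF2}. These two versions are equivalent, because $\|e^{\pm w(f-g)}\|_1\ll1$. \qed

\medskip
\textbf{Remark:} For $R=\infty$, the condition $\beta^*=\infty$ means simply that $\Delta_1^d(\theta_mr^m)=O(m^{-d})$ for every $d$. One direction follows by writing $\Delta_l^d$ as a sum of $l^d$ shifts of $\Delta_1^d$. The other follows from Lemma~\ref{diff}, using $(\mathrm S_\beta)$ with $\beta>d$.

\section{Some examples}\label{sec:ex}

\subsection{Conditions on the size of $\theta_m-\theta$}
Let $\theta_m=\theta+o(m^{-\theta})$. Then $L_n\asymp n^\theta$, and for $R=1$ we have $\Omega(l,n)=o(1)\,l^{-\theta}$ uniformly in $l$. By Theorem~\ref{thm:closed}(2), mod-Poisson convergence holds on the unit circle.

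Now let $\theta_m=\theta+\theta(-1)^mm^{-\gamma}$ with $\gamma>0$. Then $\Omega(1,n)\asymp n^{\theta-\gamma}$. So convergence on the unit circle holds if and only if $\gamma>\theta$. For $\gamma\le\min(1,\theta)$ these weights lie in $e\mathcal F(1,\theta,\gamma)$, and yet there is no mod-Poisson convergence for any choice of parameters. The reason is that the error term of \cite[Lemma~4.1]{NZ} for this class is additive, and it dominates the main term near $w=-1$. The large deviation estimate of Corollary~\ref{half} still holds.

\subsection{Slowly converging and oscillating weights}
For $\theta_m=1+1/\log(m+1)$ we have $\beta^*=\infty$. Convergence holds on all of $\C$, with $\Lambda_n=\log n+\log\log n+O(1)$. These weights lie in neither class of \cite{NZ}.

For $\theta_m=1+m^{-a}\sin(m^b)$, with $a>0$ and $0<b<1$, we have
\[
|\Delta_l^d\theta_m|\ll m^{-a}\min(1,lm^{b-1})^d .
\]
The order $m^{-a}$ is attained for $l=\lfloor m^{1-b}\rfloor$ and infinitely many $m$. Hence $\beta^*=a/b$. For $R>1$, convergence holds on $|w|<R$ exactly when $R\le a/b$. In particular, every number larger than $1$ occurs as the exact radius.

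\subsection{The critical case}
Neither (1) nor (2) in Theorem~\ref{thm:closed} can be reversed. Take $\theta=R=1$, $d=2$, $N_j=2^{2^j}$ and
\[
\theta_m=1+\sum_{j\ge2}\frac{\psi(m/N_j-2)}{\log N_j}.
\]
Here $\psi$ vanishes outside $[-1,1]$, and on this interval it equals either $1-|x|$ or $x\log|x|$. In both cases $\sum|\theta_m-1|/m<\infty$, and the second differences of $\psi$ with step $h$ are $O(h)$. So $\max_{l\le n}\Omega(l,n)\ll1/\log n$.

For $\psi(x)=x\log|x|$ we have $\theta_n-\theta_{n-1}=-1/N_j$ at $n=2N_j+1$. Thus \eqref{linear} fails at $w=-1$. There is no convergence, although the condition in (1) holds.

For $\psi(x)=1-|x|$ we have $\Omega(l,N_j)\gg1/\log N_j$ for all $l\le N_j$, so the condition in (2) fails. The left side of \eqref{linear} equals
\[
\sum_{j:\,N_j<n}\frac{[t^{n-N_j-1}]\,(1-t^{N_j})^2(1-t)^{-w-2}}{N_j\log N_j}\ll n^{\Re w}\sum_{j:\,N_j<n}\frac{N_j}{n\log N_j}=o(n^{\Re w}),
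\]
uniformly on $|w|=1$. So convergence holds.

\subsection{A degenerate example}
The second case of Theorem~\ref{thm:rigid} does occur. The weights $\theta_m=\int_0^1\binom{x+m-1}m\,dx$ give $G(t)=t^{-1}\log\frac1{1-t}$. Singularity analysis \cite[Chapter~VI]{FS} yields $nH_n(w)=(\log n)^{w-1}(w+o(1))$, locally uniformly in $w$. Hence $K_{0n}$ converges in the mod-Poisson sense with parameters $\log\log n$ and limiting function $w$.

\begin{thebibliography}{99}
\bibitem{ABT} R. Arratia, A. D. Barbour and S. Tavar\'e, \emph{Logarithmic combinatorial structures: a probabilistic approach}, EMS, Z\"urich, 2003.
\bibitem{BUV} V. Betz, D. Ueltschi and Y. Velenik, Random permutations with cycle weights, \emph{Ann. Appl. Probab.} 21 (2011), 312--331.
\bibitem{BT} R. de la Bret\`eche and G. Tenenbaum, Remarks on the Selberg--Delange method, \emph{Acta Arith.} 200 (2021), 349--369.
\bibitem{CNW} J. Chover, P. Ney and S. Wainger, Functions of probability measures, \emph{J. Analyse Math.} 26 (1973), 255--302.
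\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive approximation}, Springer, 1993.
\bibitem{EU} N. Ercolani and D. Ueltschi, Cycle structure of random permutations with cycle weights, \emph{Random Structures Algorithms} 44 (2014), 109--133.
\bibitem{Fe} W. Feller, \emph{An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, 1971.
\bibitem{FMN} V. F\'eray, P.-L. M\'eliot and A. Nikeghbali, \emph{Mod-$\phi$ convergence: normality zones and precise deviations}, Springer, 2016.
\bibitem{FS} P. Flajolet and R. Sedgewick, \emph{Analytic combinatorics}, Cambridge University Press, 2009.
\bibitem{Go} V. Goncharov, Some facts from combinatorics, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 8 (1944), 3--48.
\bibitem{GK} A. Granville and D. Koukoulopoulos, Beyond the LSD method for the partial sums of multiplicative functions, \emph{Ramanujan J.} 49 (2019), 287--319.
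\bibitem{Hw} H.-K. Hwang, Asymptotics of Poisson approximation to random discrete distributions: an analytic approach, \emph{Adv. in Appl. Probab.} 31 (1999), 448--491.
\bibitem{KN} E. Kowalski and A. Nikeghbali, Mod-Poisson convergence in probability and number theory, \emph{Int. Math. Res. Not.} (2010), 3549--3587.
\bibitem{Lu} E. Lukacs, A characterization of the gamma distribution, \emph{Ann. Math. Statist.} 26 (1955), 319--324.
\bibitem{Ma} E. Manstavi\v cius, An analytic method in probabilistic combinatorics, \emph{Osaka J. Math.} 46 (2009), 273--290.
\bibitem{MNZ} K. Maples, A. Nikeghbali and D. Zeindler, On the number of cycles in a random permutation, arXiv:1203.4132.
\bibitem{MNV} P.-L. M\'eliot, A. Nikeghbali and G. Visentin, Mod-Poisson approximation schemes and higher-order Chen--Stein inequalities, arXiv:2210.13818.
\bibitem{NSZ} A. Nikeghbali, J. Storm and D. Zeindler, Large cycles and a functional central limit theorem for generalized weighted random permutations, arXiv:1302.5938.
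\bibitem{NZ} A. Nikeghbali and D. Zeindler, The generalized weighted probability measure on the symmetric group and the asymptotic behavior of the cycles, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 961--981. Statements and numbering are quoted from arXiv:1105.2315.
\bibitem{Za} V. Zacharovas, Voronoi summation formulae and multiplicative functions on permutations, arXiv:1004.3625.
\end{thebibliography}

\end{document}
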